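\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\rr}{{\mathbb R}}
\newcommand{\rn}{{{\mathbb R}^n}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\nn}{{\mathbb N}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\ls}{\lesssim}
\newcommand{\dt}{\,\frac{dt}{t}}
\newcommand{\dbt}{\dot B^{s,\tau}_{p,q}(\rn)}
\newcommand{\dft}{\dot F^{s,\tau}_{p,q}(\rn)}
\newcommand{\dbh}{B\dot H^{s,\tau}_{p,q}(\rn)}
\newcommand{\dfh}{F\dot H^{s,\tau}_{p,q}(\rn)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Local Mean Characterizations of
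Besov-Triebel-Lizorkin-Hausdorff Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} In this paper, we give a short and self-contained
proof of the theorem of Liang, Sawano, Ullrich, Yang and Yuan which
characterizes the spaces $\dbt$, $\dft$, $\dbh$ and $\dfh$ by discrete and
continuous local means, Peetre maximal functions and Lusin area functions.
One argument covers all four scales, all the quasi-norms and the full range
of parameters. It rests on a weighted reverse H\"older inequality, whose
proof also supplies the a priori finiteness that it needs, and on a slowly
varying majorant for the weights defined by Hausdorff capacities. Apart from
elementary distribution theory, we quote only the Vitali covering lemma and
the scalar Hardy-Littlewood maximal theorem.

\section{Introduction}\label{s1}

The Besov-type spaces $\dbt$, the Triebel-Lizorkin-type spaces $\dft$ and
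the Hausdorff spaces $\dbh$ and $\dfh$ are due to Yang and Yuan
\cite{yy1,yy2}; see also \cite{ysay}. Among them are the homogeneous Besov
and Triebel-Lizorkin spaces, $\mathrm{BMO}(\rn)$, the Morrey spaces, the $Q$
spaces and the Hardy-Hausdorff spaces of Dafni and Xiao \cite{dx}.

The definitions use a band-limited kernel, and one wants to replace it by an
arbitrary Schwartz function satisfying a Tauberian condition and a moment
condition. For the classical spaces this was achieved, after the work of
Peetre \cite{p75} and Triebel \cite{t88}, by Bui, Paluszy\'nski and
Taibleson \cite{bpt96,bpt97}, Rychkov \cite{r99,r01} and Ullrich \cite{u12}.
For the four scales above, Yang and Yuan \cite{yy3} found equivalent discrete
quasi-norms. The full characterization is the main result of Liang, Sawano,
Ullrich, Yang and Yuan \cite{lsuyy}, stated as four theorems in Section 3 of
that paper. Their coorbit and wavelet descriptions are applications of it.

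The proof in \cite{lsuyy} starts from the pointwise estimate
\cite[(2.66)]{u12}. That estimate is obtained by the method of Str\"omberg
and Torchinsky \cite{st89}, in which an auxiliary maximal function is
absorbed twice, first with an exponent depending on the distribution and then
with a fixed one. The quasi-norms are then compared in pairs, each time by
applying the Fefferman-Stein inequality on all translates of a cube. For the
Hausdorff spaces one decomposes in both scale and distance, builds a new
weight for each piece, and sums by the Aoki-Rolewicz theorem. Separate
realization results give a meaning to the local means. The later treatments
known to us also rely on the Str\"omberg-Torchinsky estimate; see, for
example, \cite{bc} for non-smooth kernels and \cite{abh,h26} for Whitney
averages.

We prove the four theorems together, as Theorem \ref{main} below, and use no
lemma from these papers. There are four simplifications.
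\begin{enumerate}
\item The auxiliary maximal function and the double absorption are replaced
by the single inequality \eqref{descent} between weighted integrals. It
yields both the finiteness and the estimate.
\item No pairwise comparison is needed. Each quasi-norm dominates an average
of discrete local means with respect to a probability measure, and Lemma
\ref{lower} treats all such measures at once.
\item Every weight in the definition of the Hausdorff spaces has an explicit
slowly varying majorant (Lemma \ref{weight}). All four scales then reduce to
one unweighted convolution inequality. Neither the Aoki-Rolewicz theorem nor
the Fefferman-Stein inequality is used.
\item The estimate which gives the upper bounds also constructs the
realization (Lemma \ref{upper}).
\end{enumerate}

Several ingredients are borrowed. The ideas of applying the Calder\'on formula
to the kernel itself and of writing $u=u^ru^{1-r}$ come from
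\cite{st89,r01,u12}. The change of kernel in Lemma \ref{upper} follows
\cite{p75,bpt96,r99}, and realizations by Littlewood-Paley series are
classical; see \cite{fj}. Pointwise estimates are averaged over dilations and
translations in \cite{u12,lsuyy,abh}. Lemma \ref{lattice}(i) is due to
\cite{yy3}, and the duality argument for Lemma \ref{lattice}(ii) is the
standard one for Stein's inequality \cite{s70}. Condition \eqref{slow} is of
the kind imposed on $2$-microlocal weights (see \cite{lyysu}), and the
covering step in Lemma \ref{weight} is close to arguments in \cite{dx,ysay}.

Section \ref{s2} contains the estimates on the underlying spaces of
functions, which involve no distributions. The theorem is stated and proved in
Section \ref{s3}. We do not repeat the applications to coorbits and wavelets,
but the variant of the theorem which they require is included in Remark
\ref{variant}.

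\section{Preliminaries}\label{s2}

\subsection{Notation}

Let $\zz_+:=\nn\cup\{0\}$. For $R\in\zz_+\cup\{-1,\infty\}$, let $\cs_R$ be
the subspace of the Schwartz space $\cs:=\cs(\rn)$ consisting of the functions
whose moments of order at most $R$ vanish, and let $\cs_R'$ be its dual. Thus
$\cs_{-1}=\cs$. By the Hahn-Banach theorem, each $f\in\cs_R'$ extends to an
element of $\cs'$, and $\psi*f$ does not depend on the extension when
$\psi\in\cs_R$. An element of $\cs'$ which annihilates $\cs_\infty$ is a
polynomial, since its Fourier transform is supported at the origin.

For $t,a\in(0,\infty)$ and $j\in\zz$, put $\psi_{(t)}:=t^{-n}\psi(\cdot/t)$,
$\psi_j:=\psi_{(2^{-j})}$ and
$$(\psi_{(t)}^*f)_a(x):=\sup_{y\in\rn}
\frac{|\psi_{(t)}*f(x+y)|}{(1+|y|/t)^a},\qquad
(\psi_j^*f)_a:=(\psi^*_{(2^{-j})}f)_a.$$
A dyadic cube $P$ has side length $\ell(P)=2^{-j_P}$. Balls $B$ are open,
with center $c_B$ and radius $r_B$, and $\lambda B$ and $\lambda P$ denote
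concentric dilates. The symbols $\wedge$ and $\vee$ stand for minimum and
maximum. Constants implied by $\ls$ and $\sim$ depend only on the fixed
parameters and kernels.

We quote two classical results.
\begin{itemize}
\item (Vitali) A family of balls with bounded radii has a countable disjoint
subfamily $\{B_\nu\}$ such that each ball of the family lies in some $5B_\nu$.
\item (Hardy-Littlewood) The maximal operator $\cm$ is bounded on $L^p(\rn)$
for $p\in(1,\infty]$. If $\eta\ge0$ is radially decreasing and integrable,
then $\sup_j\eta_j*|h|\ls\cm h$.
\end{itemize}

\subsection{Basic Spaces of Functions}

Let $p,q\in(0,\infty]$ and $\tau\in[0,\infty)$. In this subsection,
$g=\{g_j\}_{j\in\zz}$ is a sequence of measurable functions on $\rn$ and $U$
is a measurable function on $\rr^{n+1}_+:=\rn\times(0,\infty)$, all with
values in $[0,\infty]$. In the \emph{$B$-case}, let $p_0:=p$ and
$$\|g\|_E:=\Big(\sum_j\|g_j\|_{L^p}^q\Big)^{1/q},\qquad
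\|U\|_E:=\Big(\int_0^\infty\|U(\cdot,t)\|_{L^p}^q\dt\Big)^{1/q}.$$
In the \emph{$F$-case}, where $p<\infty$, let $p_0:=p\wedge q$ and
$$\|g\|_E:=\Big\|\Big(\sum_jg_j^q\Big)^{1/q}\Big\|_{L^p},\qquad
\|U\|_E:=\Big\|\Big(\int_0^\infty U(\cdot,t)^q\dt\Big)^{1/q}\Big\|_{L^p}.$$
Infinite exponents are read as suprema. In both cases,
$\|\cdot\|_E^{1\wedge p\wedge q}$ is countably subadditive.

From $E$ we build a functional $\|\cdot\|_X$ in one of two ways. In the
\emph{Morrey case}, let $\kappa:=0$ and
$$\|g\|_X:=\sup_P|P|^{-\tau}\|\{\chi_Pg_j\}_{j\ge j_P}\|_E,\qquad
\|U\|_X:=\sup_P|P|^{-\tau}\|\chi_{P\times(0,\ell(P)]}U\|_E,$$
where $P$ runs over the dyadic cubes.

In the \emph{Hausdorff case}, let $\kappa:=n\tau$. Here we assume that
$p\in(1,\infty)$, $q\in[1,\infty)$ (with $q>1$ in the $F$-case) and
$\tau\le1/\sigma$, where $\sigma$ is the conjugate exponent of $p\vee q$. Put
$d:=n\tau\sigma\in[0,n]$. The Hausdorff capacity $H^d(O)$ is the infimum of
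$\sum_Br_B^d$ over all finite or countable covers of $O$ by balls. Since
$d\le n$, an open set of finite capacity has finite measure. A Borel function
$\omega\ge0$ on $\rr^{n+1}_+$ is \emph{admissible} if
$\cn\omega(x):=\sup_{|y-x|<t}\omega(y,t)$ satisfies
$$\int_\rn(\cn\omega)^\sigma\,dH^d
=\sigma\int_0^\infty H^d(\{\cn\omega>\lambda\})\lambda^{\sigma-1}\,d\lambda
\le1.$$
We set
$$\|g\|_X:=\inf_\omega\|\{g_j/\omega(\cdot,2^{-j})\}_j\|_E,\qquad
\|U\|_X:=\inf_\omega\|U/\omega\|_E,$$
where $\omega$ is admissible and vanishes only where the numerator does, and
$0/0:=0$.

\begin{lemma}\label{weight}
In the Hausdorff case, let $b\in(n\tau,\infty)$. For every admissible
$\omega$, there exists an admissible $w:\rr^{n+1}_+\to(0,\infty)$ such that
$\omega\ls w$ and, for all $(x,t),(y,u)\in\rr^{n+1}_+$,
\begin{equation}\label{slow}
w(y,u)\le\Big(1\vee\frac{t+|x-y|}{u}\Big)^b\,w(x,t).
\end{equation}
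\end{lemma}

\begin{proof}
We may assume that $\omega\not\equiv0$. The open sets
$O_i:=\{\cn\omega>2^i\}$, $i\in\zz$, have covers $\cc_i$ by balls with
$\sum_i2^{i\sigma}\sum_{B\in\cc_i}r_B^d\ls1$. We first modify $\cc_i$ so that
each ball $B\subset O_i$ lies in a single member.

If $B$ meets some $B'\in\cc_i$ with $r_{B'}\ge r_B$, then $B\subset3B'$.
Otherwise, the members of $\cc_i$ which meet $B$ are smaller than $B$ and lie
in $3B$, and a comparison of volumes gives
$$r_B^d\le r_B^{d-n}\sum_{B'\in\cc_i,\,B'\cap B\ne\emptyset}r_{B'}^n
\le\sum_{B'\in\cc_i,\,B'\subset3B}r_{B'}^d.$$
Since $|O_i|<\infty$, Vitali's lemma applies to the balls $3B$ with $B$ of
this second kind. It selects disjoint balls $3B_\nu$, and then
$\sum_\nu r_{B_\nu}^d\le\sum_{B'\in\cc_i}r_{B'}^d$. Let $\cb_i$ consist of the
balls $3B'$, $B'\in\cc_i$, and the balls $15B_\nu$. Each ball contained in
$O_i$ lies in a member of $\cb_i$, and
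$\sum_i2^{i\sigma}\sum_{B\in\cb_i}r_B^d\ls1$.

Now define
$$w(x,t):=\sup_{i\in\zz}\sup_{B\in\cb_i}
2^i\Big(1+\frac{t+|x-c_B|}{r_B}\Big)^{-b}.$$
By the triangle inequality, each function under the supremum satisfies
\eqref{slow}, and hence so does $w$. If $\omega(x,t)>2^i$, then
$B(x,t)\subset O_i$, so that $t+|x-c_B|\le r_B$ for some $B\in\cb_i$. Thus
$\omega\le2^{b+1}w$.

If $|y-x|<t$, then $t+|y-c_B|>|x-c_B|$. Hence $\{\cn w>\lambda\}$ is covered
by the balls $(2^i/\lambda)^{1/b}B$ with $2^i>\lambda$ and $B\in\cb_i$. Since
$d/b<\sigma$,
$$\int_\rn(\cn w)^\sigma\,dH^d
\le\sigma\sum_i\sum_{B\in\cb_i}r_B^d
\int_0^{2^i}\Big(\frac{2^i}{\lambda}\Big)^{d/b}\lambda^{\sigma-1}\,d\lambda
\ls\sum_i2^{i\sigma}\sum_{B\in\cb_i}r_B^d\ls1.$$
So a fixed multiple of $w$ is admissible. As $w$ is neither identically $0$
nor identically $\infty$, it is positive and finite everywhere by
\eqref{slow}.
\end{proof}

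Up to constants, the infima defining $\|\cdot\|_X$ may therefore be restricted
to such weights $w$. Note also that, in both cases, $\|g\|_X<\infty$ implies
that each $g_j$ is finite almost everywhere.

For $\gamma,a,r\in(0,\infty)$, define
$$(Tg)_j:=\sum_{k\in\zz}2^{-|k|\gamma}g_{j+k},\qquad
(K_{a,r}g)_j(x):=\Big[\int_\rn
\frac{2^{jn}g_j(y)^r}{(1+2^j|x-y|)^{ar}}\,dy\Big]^{1/r}.$$

\begin{lemma}\label{lattice}
{\rm(i)} If $\gamma>n\tau$, then $\|Tg\|_X\ls\|g\|_X$.

{\rm(ii)} If $r\in(0,p_0)$ and $a>\kappa+n/r$, then
$\|K_{a,r}g\|_X\ls\|g\|_X$.
\end{lemma}

\begin{proof}
(i) In the Morrey case, passing from $P$ to its $|k|$-th dyadic ancestor gives
$$\|\{\chi_Pg_{j+k}\}_{j\ge j_P}\|_E\le2^{|k|n\tau}|P|^\tau\|g\|_X.$$
In the Hausdorff case, take $b\in(n\tau,\gamma)$ and $w$ as in Lemma
\ref{weight}, and write $w_j:=w(\cdot,2^{-j})$. By \eqref{slow},
$\|\{g_{j+k}/w_j\}_j\|_E\le2^{|k|b}\|\{g_j/w_j\}_j\|_E$. In both cases we sum
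over $k$ by the subadditivity of $\|\cdot\|_E^{1\wedge p\wedge q}$.

(ii) We first show that
\begin{equation}\label{unweighted}
\|K_{a,r}g\|_E\ls\|g\|_E\qquad\text{if } r<p_0 \text{ and } ar>n.
\end{equation}
Let $\eta:=(1+|\cdot|)^{-ar}$ and $h_j:=g_j^r$, so that
$(K_{a,r}g)_j^r=\eta_j*h_j$. In the $B$-case, \eqref{unweighted} is Young's
inequality. In the $F$-case, we must bound $\{h_j\}\mapsto\{\eta_j*h_j\}$ on
$L^\alpha(\ell^\beta)$, where $\alpha:=p/r\in(1,\infty)$ and
$\beta:=q/r\in(1,\infty]$. For $\beta=\infty$, use
$\sup_j\eta_j*h_j\ls\cm(\sup_jh_j)$. For $\beta\le\alpha$ and $v\ge0$ of norm
one in $L^{(\alpha/\beta)'}$, Jensen's inequality gives
$$\int\sum_j(\eta_j*h_j)^\beta v\ls\int\sum_jh_j^\beta\,(\eta_j*v)
\ls\int\sum_jh_j^\beta\,\cm v
\ls\Big\|\sum_jh_j^\beta\Big\|_{L^{\alpha/\beta}}.$$
The case $\alpha<\beta<\infty$ follows by duality, because the operator is
symmetric.

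In the Hausdorff case, take $b\in(n\tau,a-n/r)$. By \eqref{slow},
$$(K_{a,r}g)_j/w_j\le\big(K_{a-b,r}\{g_i/w_i\}_i\big)_j,$$
and \eqref{unweighted} applies.

In the Morrey case, fix $P$ and split $g_j$, for $j\ge j_P$, into its parts on
$3P$ and off $3P$. By \eqref{unweighted}, the first parts contribute
$\ls|P|^\tau\|g\|_X$ to $\|\{\chi_P(K_{a,r}g)_j\}_{j\ge j_P}\|_E$. By
H\"older's inequality, the mean of $g_j^r$ over any dyadic cube of side length
$\ell(P)$ is at most $(|P|^{\tau-1/p}\|g\|_X)^r$. Summing over these cubes and
using $ar>n$, we obtain, for $x\in P$,
$$\Big[\int_{\rn\setminus3P}
\frac{2^{jn}g_j(y)^r}{(2^j|x-y|)^{ar}}\,dy\Big]^{1/r}
\ls2^{-(j-j_P)(a-n/r)}|P|^{\tau-1/p}\|g\|_X.$$
This bound is constant on $P$ and decays geometrically in $j$, so the second
parts also contribute $\ls|P|^\tau\|g\|_X$.
\end{proof}

\begin{lemma}\label{discrete}
{\rm(i)} If $U(\cdot,2^{-j}t)\le g_j$ for all $j\in\zz$ and $t\in(1/2,1]$,
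then $\|U\|_X\ls\|g\|_X$.

{\rm(ii)} If $r\in(0,p\wedge q)$ and
$g_j^r\le\int_{1/2}^1U(\cdot,2^{-j}t)^r\dt$ for all $j\in\zz$, then
$\|g\|_X\ls\|U\|_X$.
\end{lemma}

\begin{proof}
With $E$ in place of $X$, (i) is clear and (ii) is H\"older's inequality in
$t$, preceded in the $B$-case by Minkowski's inequality in $L^{p/r}$. To pass
to $X$, observe that, for $t\in(1/2,1]$, we have $2^{-j}t\le\ell(P)$ exactly
when $j\ge j_P$, and $w(\cdot,2^{-j}t)\sim w(\cdot,2^{-j})$ by \eqref{slow}.
\end{proof}

\section{Continuous Characterizations}\label{s3}

Fix $\varphi\in\cs$ such that $\widehat\varphi$ is supported in
$\{1/2\le|\xi|\le2\}$ and has no zero in $\{3/5\le|\xi|\le5/3\}$.

\begin{definition}
Let $s\in\rr$. The \emph{space} $A$ consists of all $f\in\cs_\infty'$ with
$$\|f\|_A:=\|\{2^{js}|\varphi_j*f|\}_j\|_X<\infty.$$
It is $\dbt$ or $\dft$ in the Morrey case, and $\dbh$ or $\dfh$ in the
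Hausdorff case.
\end{definition}

We consider kernels $\Phi\in\cs$ such that, for some $\rho\in(0,\infty)$,
\begin{equation}\label{tauber}
\widehat\Phi(\xi)\ne0\quad\text{whenever}\quad\rho\le|\xi|\le2\rho.
\end{equation}
This holds for $\varphi$, with $\rho=3/4$. It also follows from the hypothesis
of \cite{lsuyy} that $\widehat\Phi$ has no zero in some annulus
$\{\varepsilon/2<|\xi|<2\varepsilon\}$.

\begin{theorem}\label{main}
Let $A$ be any of the four spaces, let $R\in\zz_+\cup\{-1\}$ satisfy
$s+n\tau<R+1$, and let $\Phi\in\cs_R$ satisfy \eqref{tauber}. Let
$a\in(\kappa+n/p_0,\infty)$, and let $r\in(0,p_0)$ be any number with
$(a-\kappa)r>n$. For $f\in\cs_R'$, put
\begin{align*}
\|f\|_1&:=\big\|t^{-s}|\Phi_{(t)}*f(x)|\big\|_X,\\
\|f\|_2&:=\big\|t^{-s}(\Phi_{(t)}^*f)_a(x)\big\|_X,\\
\|f\|_3&:=\Big\|t^{-s}\Big[t^{-n}\int_{|z|<t}|\Phi_{(t)}*f(x+z)|^q\,dz
\Big]^{1/q}\Big\|_X,\\
\|f\|_4&:=\big\|\{2^{js}(\Phi_j^*f)_a\}_j\big\|_X,\\
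\|f\|_5&:=\big\|\{2^{js}|\Phi_j*f|\}_j\big\|_X,\\
\|f\|_6&:=\big\|K_{a,r}\{2^{js}|\Phi_j*f|\}_j\big\|_X.
\end{align*}
Then
$$A=\{f\in\cs_R':\ \|f\|_i<\infty\},\qquad i\in\{1,\dots,6\},$$
with equivalent quasi-norms. More precisely:

{\rm(i)} $\|f\|_A\ls\|f\|_i$ for all $f\in\cs_R'$ and all $i$;

{\rm(ii)} every $f\in A$ has an extension $\widetilde f\in\cs_R'$ such that
$\|\widetilde f\|_i\ls\|f\|_A$ for all $i$;

{\rm(iii)} if $f\in\cs_R'$ and $\|f\|_i<\infty$ for one $i$, then
$\|f\|_i\sim\|f\|_A$ for all $i$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the four theorems of \cite[Section 3]{lsuyy}. In
the Lusin quasi-norm for $\dfh$ given there, the weight is $\omega(x+z,t)$ and
stands inside the integral in $z$. That quasi-norm is equivalent to $\|f\|_3$
by Lemma \ref{weight}, since $w(x+z,t)\sim w(x,t)$ for $|z|<t$. For $\|f\|_6$,
the stronger condition $(a-\kappa)r>2n$ is assumed in \cite{lsuyy}, and
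$\|f\|_3$ is considered there only in the $F$-case.
\end{remark}

We begin with two standard facts about kernels. First, let $L\in\zz_+$,
$M\in(0,\infty)$, $\psi\in\cs$ and $\phi\in\cs_{L-1}$. Then
\begin{equation}\label{taylor}
|\psi*\phi_{(t)}(x)|\le Ct^L(1+|x|)^{-M},\qquad t\in(0,1],
\end{equation}
where $C$ is a product of Schwartz seminorms of $\psi$ and $\phi$ determined by
$L$ and $M$. Indeed, in $\int\psi(x-ty)\phi(y)\,dy$ we may subtract the Taylor
polynomial of $\psi$ at $x$ of degree $L-1$. The remainder is at most a
seminorm of $\psi$ times $(t|y|)^L(1+|y|)^M(1+|x|)^{-M}$.

Secondly, let $\Phi\in\cs$ satisfy \eqref{tauber}. Take a nonnegative
$\zeta\in C_c^\infty(\rn\setminus\{0\})$ which is positive on
$\{\rho\le|\xi|\le2\rho\}$, and define $\Theta\in\cs_\infty$ and
$\Lambda\in\cs$ by
$$\widehat\Theta:=\frac{\zeta\,\overline{\widehat\Phi}}
{\sum_{k\in\zz}(\zeta|\widehat\Phi|^2)(2^k\cdot)},\qquad
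\widehat\Lambda:=1-\sum_{m\ge1}(\widehat\Theta\widehat\Phi)(2^{-m}\cdot).$$
Then $\sum_{m\in\zz}(\widehat\Theta\widehat\Phi)(2^{-m}\xi)=1$ for $\xi\ne0$.
Hence $\widehat\Lambda$ has compact support, and
\begin{equation}\label{calderon}
\psi=\Lambda*\psi+\sum_{m\ge1}\psi*\Theta_m*\Phi_m\quad(\psi\in\cs),\qquad
\psi=\sum_{m\in\zz}\psi*\Theta_m*\Phi_m\quad(\psi\in\cs_\infty).
\end{equation}
Both series converge in $\cs$, because each seminorm of the Fourier transform
of the $m$-th term is $O(2^{-|m|})$.

Suppose that either $\psi=\Phi$ or $\Lambda*\psi=0$. Then the first formula in
\eqref{calderon} and \eqref{taylor} give, for all $f\in\cs'$ and
$M\in(0,\infty)$,
\begin{equation}\label{linear}
|\psi*f(x)|\le C(M)\sum_{m\ge0}2^{-mM}\int_\rn
\frac{|\Phi_m*f(y)|}{(1+|x-y|)^M}\,dy,
\end{equation}
uniformly for such $\psi$ in a bounded subset of $\cs$. The next lemma allows
us to replace the exponent $1$ on the right-hand side by any exponent $r$.

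\begin{lemma}\label{reverse}
Let $\Phi\in\cs$ satisfy \eqref{tauber} and $r,N\in(0,\infty)$. Put
$W_k(y):=2^k(1+|y|)$. There exist $M_0,C\in(0,\infty)$ such that, for all
$f\in\cs'$,
$$\Big[\sum_{k\ge0}\int_\rn|\Phi_k*f|\,W_k^{-M_0}\Big]^r
\le C\sum_{k\ge0}\int_\rn|\Phi_k*f|^r\,W_k^{-N}.$$
\end{lemma}

\begin{proof}
For $r\ge1$, this is H\"older's inequality with $M_0:=N/r+n+1$. Let $r<1$ and
$M_0:=(N+n+1)/r$. Write
$$u_k:=|\Phi_k*f|,\qquad I(M):=\sum_{k\ge0}\int u_kW_k^{-M},\qquad
J:=\sum_{k\ge0}\int u_k^rW_k^{-N},$$
and assume that $J<\infty$. For $k\ge0$, apply \eqref{linear} with $\psi=\Phi$
to $f(2^{-k}\cdot)$. Since $W_{k+m}(y)\le2^m(1+2^k|x-y|)W_k(x)$, we obtain
$$u_k(x)\le C(M)2^{kn}\sum_{m\ge0}\int_\rn
\frac{2^{-mM}u_{k+m}(y)}{(1+2^k|x-y|)^M}\,dy
\le C(M)W_k(x)^{M+n}I(M).$$
Use this bound for the second factor of $u_k=u_k^ru_k^{1-r}$. If $M\ge M_0$,
then $(M+n)(1-r)-(M-1)\le-N$, and therefore
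\begin{equation}\label{descent}
I(M-1)\le[C(M)I(M)]^{1-r}J\qquad
\text{whenever } M\ge M_0 \text{ and } I(M)<\infty.
\end{equation}
As $f$ is tempered, $u_k$ is bounded by a constant times a fixed power of
$W_k$, so $I(M_0+m)<\infty$ for some $m\in\zz_+$. By \eqref{descent}, the least
such $m$ is $0$. Thus $I(M_0)$ is finite, and \eqref{descent} gives
$I(M_0)\le I(M_0-1)\le[C(M_0)I(M_0)]^{1-r}J$. This proves the lemma.
\end{proof}

The next two lemmas give the lower and the upper bounds. Let
$D:=\{(z,t):\ |z|\le1,\ 1/4\le t\le1\}$. From now on, $T$ is defined with
$\gamma:=R+1-s$, so that $\gamma>n\tau$.

\begin{lemma}\label{lower}
Let $\Phi\in\cs$ satisfy \eqref{tauber}, $r\in(0,p_0)$ and $a>\kappa+n/r$, and
let $\mu$ be a Borel probability measure on $D$. For $f\in\cs'$, put
$$G_j[f](x):=2^{js}\Big[\int_D|\Phi_{(2^{-j}t)}*f(x+2^{-j}z)|^r\,d\mu(z,t)
\Big]^{1/r}.$$
Then $\|\{2^{js}(\varphi_j^*f)_a\}_j\|_X\ls\|G[f]\|_X$.
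\end{lemma}

\begin{proof}
Fix $N>(ar)\vee((\gamma+|s|)r)$. Choose $k_0\in\nn$ so large that
$\psi:=\varphi_{(2^{-k_0}/t)}$ satisfies $\Lambda*\psi=0$ for all
$t\in[1/4,1]$. By \eqref{linear} and Lemma \ref{reverse}, for all $h\in\cs'$,
$$|\psi*h(0)|^r\ls\sum_{m\ge0}2^{-mN}\int_\rn
\frac{|\Phi_m*h(y')|^r}{(1+|y'|)^N}\,dy'.$$
Given $j\in\zz$, $x\in\rn$ and $(z,t)\in D$, take $h:=f(x+\lambda\,\cdot)$ with
$\lambda:=2^{k_0-j}t$. Put $k:=m-k_0$ and substitute
$x+\lambda y'=y+2^{-j-k}z$. Since $1+|y'|\sim1+2^j|x-y|$, we get
$$|\varphi_j*f(x)|^r\ls\sum_{k\ge-k_0}2^{-|k|N}\int_\rn
\frac{2^{jn}|\Phi_{(2^{-j-k}t)}*f(y+2^{-j-k}z)|^r}{(1+2^j|x-y|)^N}\,dy,$$
uniformly in $(z,t)$. Integrate with respect to $\mu$ and use
$G_{j+k}[f]\le2^{|k|\gamma}(TG[f])_j$. By the choice of $N$,
$$2^{js}|\varphi_j*f|\ls(K_{a,r}TG[f])_j.$$
For every $g$, we have $(K_{a,r}g)_j(x+y)\le(1+2^j|y|)^a(K_{a,r}g)_j(x)$. Hence
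the same bound holds for $2^{js}(\varphi_j^*f)_a$, and Lemma \ref{lattice}
finishes the proof.
\end{proof}

\begin{lemma}\label{upper}
Let $a\in(0,\infty)$, $f\in\cs_\infty'$ and $g_j:=2^{js}(\varphi_j^*f)_a$. If
$\|g\|_X<\infty$, then $f$ has an extension $\widetilde f\in\cs_R'$ such that
$$2^{js}(\psi_j^*\widetilde f)_a\ls(Tg)_j,\qquad j\in\zz,$$
uniformly for $\psi$ in a bounded subset of $\cs_R$.
\end{lemma}

\begin{proof}
Let $\theta$ be the function $\Theta$ associated with the kernel $\varphi$. For
$j,k\in\zz$, put $\ell:=j\wedge(j+k)$. After a dilation, \eqref{taylor} gives
$$|\psi_j*\theta_{j+k}(x)|\ls2^{-|k|L}2^{\ell n}(1+2^\ell|x|)^{-a-n-1}.$$
For $k\le0$ we use the moments of $\psi$ and take $L:=R+1$. For $k>0$ we use
those of $\theta$ and take a fixed $L\ge a+\gamma+|s|$. Moreover, for all
$x,x',y\in\rn$,
$$|\varphi_{j+k}*f(y)|\le2^{-(j+k)s}g_{j+k}(x)\,2^{(k\vee0)a}
(1+2^j|x-x'|)^a(1+2^\ell|x'-y|)^a.$$
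Since $-|k|L-ks+(k\vee0)a\le-|k|\gamma$, it follows that
\begin{equation}\label{change}
2^{js}\sum_{k\in\zz}\int_\rn
|\psi_j*\theta_{j+k}(x'-y)|\,|\varphi_{j+k}*f(y)|\,dy
\ls(1+2^j|x-x'|)^a(Tg)_j(x).
\end{equation}
The implied constant is at most a fixed Schwartz seminorm of $\psi$.

By Lemma \ref{lattice}(i), $(Tg)_0(x)<\infty$ for some $x$. Hence
\eqref{change}, with $j=0$ and $x'=0$, shows that
$$\widetilde f(\psi(-\,\cdot)):=\sum_{k\in\zz}\int_\rn
\psi*\theta_k(-y)\,\varphi_k*f(y)\,dy,\qquad\psi\in\cs_R,$$
defines an element of $\cs_R'$. It extends $f$, by the second formula in
\eqref{calderon}. Applying the definition to $\psi_j(x'+\cdot)$, we see that
$2^{js}|\psi_j*\widetilde f(x')|$ is at most the left-hand side of
\eqref{change}, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} We prove (i). Fix $r_1\in(0,r\wedge q)$ and define $G[f]$ with
the exponent $r_1$. Lemma \ref{lower}, applied with $r_1$ and any
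$a_1>\kappa+n/r_1$, gives $\|f\|_A\ls\|G[f]\|_X$ for every $\mu$. It therefore
suffices to find, for each $i$, a measure $\mu$ such that
\begin{equation}\label{choice}
\|G[f]\|_X\ls\|f\|_i\qquad\text{for all } f\in\cs_R'.
\end{equation}
Up to normalization, we choose it as follows.
\begin{itemize}
\item For $i\in\{4,5\}$, take the point mass at $(0,1)$.
\item For $i=6$, take $dz$ on $\{|z|\le1,\ t=1\}$ and use H\"older's inequality
in $z$.
\item For $i\in\{1,2\}$, take $dt/t$ on $\{z=0,\ 1/2<t\le1\}$ and use Lemma
\ref{discrete}(ii).
\item For $i=3$, take $t^{-n-1}\,dz\,dt$ on $\{|z|<t,\ 1/2<t\le1\}$, and use
H\"older's inequality in $z$ and Lemma \ref{discrete}(ii).
\end{itemize}

\emph{Step 2.} We prove (ii). Let $f\in A$ and $g_j:=2^{js}(\varphi_j^*f)_a$.
Lemma \ref{lower}, with the kernel $\varphi$ and the point mass at $(0,1)$,
gives $\|g\|_X\ls\|f\|_A$. Lemma \ref{upper}, with $\psi=\Phi_{(t)}$, then
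provides $\widetilde f$ such that
\begin{equation}\label{top}
2^{js}\sup_{1/4\le t\le1}(\Phi^*_{(2^{-j}t)}\widetilde f)_a\ls(Tg)_j,
\qquad j\in\zz.
\end{equation}
By Lemmas \ref{lattice}(i) and \ref{discrete}(i), we obtain
$\|\widetilde f\|_2+\|\widetilde f\|_4\ls\|f\|_A$. These two quasi-norms
dominate the first, third and fifth ones by pointwise comparison, and
$\|\widetilde f\|_6\ls\|\widetilde f\|_5$ by Lemma \ref{lattice}(ii).

\emph{Step 3.} We prove (iii). Let $\|f\|_i<\infty$. By (i), the restriction of
$f$ to $\cs_\infty$ belongs to $A$. Let $\widetilde f$ be its extension from
(ii). Then $f-\widetilde f$ is given by a polynomial $\pi$, and it suffices to
show that $\Phi_{(u)}*\pi=0$ for all $u\in(0,\infty)$. Since $\Phi\in\cs_R$,
$$Q_{x,z,t}(\lambda):=\lambda^{-R-1}\Phi_{(\lambda t)}*\pi(x+\lambda z)
=\lambda^{-R-1}\int_\rn\Phi(y)\,\pi(x+\lambda(z-ty))\,dy$$
is a polynomial in $\lambda$. Take $\mu$ as in \eqref{choice}. By Lemma
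\ref{lattice}(i), the series $(TG[f])_0(x)$ and $(TG[\widetilde f])_0(x)$
converge for almost every $x$. Their terms tend to zero, so, for such $x$,
$$\Big[\int_D|Q_{x,z,t}(2^k)|^{r_1}\,d\mu(z,t)\Big]^{1/r_1}
=2^{-k\gamma}G_{-k}[\pi](x)\to0\qquad\text{as } k\to\infty.$$
The modulus of a nonzero polynomial has a positive or infinite limit at
infinity. Hence, by Fatou's lemma, $Q_{x,z,t}\equiv0$ for $\mu$-almost every
$(z,t)$. By Fubini's theorem, there is one $(z,t)\in D$ for which
$Q_{x,z,t}\equiv0$ for almost every $x$. By continuity,
$\Phi_{(\lambda t)}*\pi=0$ for all $\lambda\in(0,\infty)$. This completes the
proof of Theorem \ref{main}.
\end{proof}

\begin{remark}\label{variant}
Theorem \ref{main} remains true when $(\Phi_{(t)}^*f)_a$ is replaced by
$\sup_{t/2\le u\le t}(\Phi_{(u)}^*f)_a$. Indeed, this function is larger, so
\eqref{choice} persists, and \eqref{top} bounds it from above. This is the form
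of the theorem used in \cite[Section 5]{lsuyy} to identify the four spaces with
coorbits.
\end{remark}

\end{document}
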